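\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}

\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bn}{\mathbf n}
\newcommand{\bz}{\mathbf z}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}

\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}
\begin{document}

\title[The blowup-polynomial by counting]{The blowup-polynomial by
counting:\\ short proofs of multi-affinity and real-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choudhury and Khare proved that the determinant of the distance matrix of
a blowup of a finite metric space is, up to an exponential factor, a
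multi-affine real-stable polynomial in the numbers of copies. We prove
this in two paragraphs, by counting principal minors and then taking the
imaginary part of one inner product. The count gives every coefficient
and works over any commutative ring. No Schur complement, density
argument, or theorem on stable polynomials is needed.

We add three complements:
(a)~a direct proof of their characterization of complete multipartite
graphs;
(b)~a symmetric matrix representing their delta-matroid of a tree; and
(c)~a correction to their classification of Euclidean blowups.
\end{abstract}

\maketitle
\tableofcontents

\section{Blowups of a metric space and their determinants}

The purpose of this note is to derive the main theorem of Choudhury and
Khare~\cite{CK}, the existence and real-stability of the
blowup-polynomial, from the first properties of the determinant.

\subsection{Motivations}

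Two classical lines of work on distance matrices meet in that theorem.
\begin{itemize}
\item Graham and Pollak~\cite{GP} found that all trees of a given order
have the same distance determinant. The blowups of a fixed space are
another family whose determinants obey a single formula.

\item Graham and Lov\'asz~\cite{GL} studied the characteristic polynomial
of the distance matrix. For graphs, the blowup-polynomial is a
multivariate refinement of it, and real-stability refines the reality of
its roots.
\end{itemize}

Throughout, $(X,d)$ is a finite metric space with $k \geq 2$ points.
Graphs are finite, simple and connected, and carry the shortest-path
metric. Given a tuple $\bb = (b_x)$, write $\Delta_\bb := \diag(b_x)$ and
$\bb^I := \prod_{x \in I} b_x$. The principal submatrix of $M$ indexed by
$I$ is $M_I$, with $\det M_\emptyset := 1$.

\begin{definition}[\cite{CK}]
For $x \in X$, put $a_x := -2\, d(x, X \setminus \{x\}) < 0$. Given $\bn
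\in \mathbb{Z}_{>0}^X$, the \emph{blowup} $X[\bn]$ consists of $n_x$
copies of each $x \in X$. Copies of distinct points $x,y$ are at distance
$d(x,y)$, and distinct copies of $x$ are at distance $-a_x$. The
\emph{distance matrix} and the \emph{modified distance matrix} of $X$ are
\[
D_X := (d(x,y))_{x,y \in X}, \qquad \D = \D_X := D_X - \Delta_\ba.
\]
\end{definition}

\subsection{The blowup-polynomial and its stability}

We define the \emph{blowup-polynomial} by its coefficients:
\begin{equation}\label{Edef}
p_X(\bz) := \sum_{I \subseteq X} (\det \D_I)\, \bz^I\,
\ba^{X \setminus I}.
\end{equation}
The main theorem of~\cite{CK}, stated there in two parts in Sections~1.2
and~1.3, reads as follows.

\begin{utheorem}[Choudhury--Khare]\label{Tmain}
Let $X$ be as above.
\begin{enumerate}
\item For every $\bn \in \mathbb{Z}_{>0}^X$,
\[
\det D_{X[\bn]} = p_X(\bn) \prod_{x \in X} a_x^{n_x - 1}.
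\]
The polynomial $p_X$ is multi-affine. Its constant term is
$p_X(\mathbf 0) = \prod_x a_x$, and its linear part is
$-p_X(\mathbf 0) \sum_x z_x$.

\item The polynomial $p_X$ is \emph{real-stable}: its coefficients are
real, and $p_X(\bz) \neq 0$ whenever $\Im z_x > 0$ for all $x$. In
particular, $p_X(t,\dots,t)$ has only real roots.
\end{enumerate}
\end{utheorem}

A real polynomial is determined by its values at positive integer points,
so part~(1) shows that~\eqref{Edef} is the polynomial defined
in~\cite{CK}.

The earlier proofs of part~(1) first compress $D_{X[\bn]}$ to a $k \times
k$ matrix. In~\cite{CK} this takes a rank-one decomposition over a
function field, four Schur complements, and Zariski density. The same
authors give shorter arguments in~\cite{CK2,CK3}. These take two Schur
complements in a block matrix containing $\D^{-1}$, and then reach
singular $\D$ by perturbation or by Zariski density. The compression can
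also be done with Sylvester's identity $\det(\Id + AB) = \det(\Id + BA)$,
or with twin eigenvectors and a quotient matrix, as in
\cite[Section~3.1]{HR}. On each of these routes, the coefficients are
found afterwards by expanding the small determinant.

Our observation is that the compression can be omitted. The same
expansion, applied to the large determinant, already proves part~(1). It
also explains the multi-affinity: a nonzero minor uses at most one copy
of $x$, and there are $n_x$ ways to choose that copy.

For part~(2), all of \cite{CK,CK2,CK3} appeal to the Borcea--Br\"and\'en
theorem on determinants of positive semidefinite pencils
\cite[Proposition~2.4]{BB}, and then to the preservation of stability
under inversion of each variable. We replace both steps by one inner
product. Testing a null vector against a Hermitian form is a classical
device; see \cite[Theorem~8.1]{COSW} and \cite[Proposition~4.4]{SS}. The
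only adjustment made here is to pair with a rescaled null vector, which
makes inversion unnecessary.

\subsection{Graphs: complete multipartite graphs and trees}

The same inner product shortens the proof of a second result
of~\cite{CK}. For a graph $G$ we have $a_x = -2$ for all $x$, so $\D_G =
D_G + 2 \Id$.

\begin{utheorem}[Choudhury--Khare]\label{Tmulti}
Let $G$ be a graph on $k \geq 2$ vertices, and set
$\widetilde p_G(z_0, \bz) := (-z_0)^k p_G(-\bz / z_0)$. The following are
equivalent.
\begin{enumerate}
\item $\widetilde p_G$ is real-stable.
\item $\widetilde p_G$ has no negative coefficient.
\item $(-1)^k p_G(-\mathbf 1) > 0$, and $p_G(-\bz) / p_G(-\mathbf 1)$ is
\emph{strongly Rayleigh}, that is, real-stable with non-negative
coefficients of sum $1$.
\item $\D_G$ is positive semidefinite.
\item $G$ is complete multipartite.
\end{enumerate}
\end{utheorem}

The equivalence of (4) and (5) is due to Lin, Hong, Wang, and
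Shu~\cite{LHWS}. The proof in~\cite{CK} quotes it, along with results of
Borcea--Br\"and\'en~\cite{BB} and Br\"and\'en--Huh~\cite{BH}. Ours uses
none of the three.

Next, let $T$ be a tree. Following~\cite{CK}, call a vertex set $I$
\emph{feasible} unless the smallest subtree containing $I$ has two leaves
with a common neighbor. It is shown there, by a case analysis, that the
feasible sets form a \emph{delta-matroid} $\mathcal M'(T)$: if $A,B$ are
feasible and $x \in A \triangle B$, then $A \triangle \{x,y\}$ is
feasible for some $y \in A \triangle B$. Bouchet~\cite{Bouchet} proved
that $\mathcal M_K := \{ I : \det K_I \neq 0 \}$ has this exchange
property for every symmetric matrix $K$ over a field. We show that
$\mathcal M'(T)$ is of this form.

\begin{utheorem}\label{Ttree}
Let $T$ be a tree with at least two vertices, let $q \in \R$ be
transcendental, and put $K_{xy} := q^{(\D_T)_{xy}}$. Then $\mathcal M'(T)
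= \mathcal M_K$; in particular, $\mathcal M'(T)$ is a delta-matroid.
\end{utheorem}

\subsection{Euclidean embeddings}

The embedding theorem in \cite[Section~1.2]{CK} asserts, for $k \geq 2$,
that a Euclidean blowup has at most one point with $n_x > 1$. This needs
a correction. If $X = \{ 0, e_1, e_2 \} \subseteq \R^2$, then
\[
X[(1,2,2)] \cong \{ 0, \pm e_1, \pm e_2 \} \subseteq \R^2.
\]
The argument in~\cite{CK} regards a blowup of a two-point subspace of $X$
as a subspace of $X[\bn]$, but passing to a subspace can change $a_x$.
The slip does not affect Theorem~\ref{Tmain}, and the criterion given
there is correct when just one point is copied. The full classification
is the following.

\begin{utheorem}\label{Teuclid}
Suppose $X \subseteq \R^r$. Then $X[\bn]$ embeds isometrically in a
Euclidean space if and only if, for each $x$ with $n_x > 1$, we have $n_x
= 2$ and there is $v_x \in X \setminus \{x\}$ such that
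\[
n_{v_x} = 1, \qquad \langle x - v_x,\, y - v_x \rangle = 0 \quad
\text{for all } y \in X \setminus \{x\}.
\]
In this case $X[\bn] \cong X \cup \{ 2 v_x - x : n_x = 2 \} \subseteq
\R^r$.
\end{utheorem}

\subsection*{Organization of the paper}

Sections~\ref{Salg} and~\ref{Sstable} contain the entire proof of
Theorem~\ref{Tmain}. The complements follow, with Theorems~\ref{Tmulti}
and~\ref{Ttree} in Section~\ref{Sgraphs} and Theorem~\ref{Teuclid} in
Section~\ref{Seuclid}.

\section{Algebraic results: counting principal minors}\label{Salg}

Let $M$ be a square matrix indexed by a finite set $Y$. Column $s$ of $M
+ \Delta_\bb$ is column $s$ of $M$ plus $b_s e_s$, so linearity in the
columns gives the familiar expansion
\begin{equation}\label{Eexpand}
\det (M + \Delta_\bb) = \sum_{S \subseteq Y} (\det M_S)\,
\bb^{Y \setminus S}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Tmain}(1)]
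Let $\pi : X[\bn] \to X$ send each copy to its original. Then $D_{X[\bn]}
= M + \Delta_\bb$, where $M_{st} := \D_{\pi(s) \pi(t)}$ and $b_s :=
a_{\pi(s)}$. If $S \subseteq X[\bn]$ contains two copies of one point,
then $M_S$ has two equal rows and contributes nothing to~\eqref{Eexpand}.
Any other $S$ consists of one copy of each point of some $I \subseteq X$,
and then $\det M_S = \det \D_I$. For a given $I$ there are $\bn^I$ such
sets $S$. Hence
\[
\det D_{X[\bn]}
= \sum_{I \subseteq X} \bn^I (\det \D_I)
\prod_{x \in I} a_x^{n_x - 1} \prod_{x \notin I} a_x^{n_x}
= p_X(\bn) \prod_{x \in X} a_x^{n_x - 1}.
\]
The remaining assertions are read off from~\eqref{Edef}, since $\D_{xx} =
-a_x$.
\end{proof}

\begin{remark}
The count also proves the weighted identity \cite[Theorem~2.3(2)]{CK}
over any unital commutative ring. Let $\D$ and $\ba$ be arbitrary, and
take $M_{st} := \alpha_s \D_{\pi(s) \pi(t)} \beta_t$. This multiplies
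$\det M_S$ by $\prod_{s \in S} \alpha_s \beta_s$, so the factor $\bn^I$
becomes $\mathbf m^I$, where $m_x := \sum_{\pi(s) = x} \alpha_s \beta_s$.
Reading~\eqref{Eexpand} backwards, we get
\[
\det (M + \Delta_\bb) = \det (\Delta_{\mathbf m} \D + \Delta_\ba)
\prod_{x \in X} a_x^{n_x - 1}.
\]
\end{remark}

\section{Real-stability from one inner product}\label{Sstable}

\begin{proof}[Proof of Theorem~\ref{Tmain}(2)]
By~\eqref{Eexpand}, $p_X(\bz) = \det (\D \Delta_\bz + \Delta_\ba)$.
Suppose this vanishes at a point with all $\Im z_x > 0$. Choose a null
vector $v \neq 0$ and put $w := \Delta_\bz v$. Then $\D w = -\Delta_\ba
v$, so
\[
w^* \D w = \sum_{x \in X} |a_x|\, |v_x|^2\, \overline{z_x}.
\]
The left side is real because $\D$ is real symmetric, while the right
side has negative imaginary part. This contradiction proves stability. In
particular, the real polynomial $p_X(t,\dots,t)$ has no root in the upper
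half-plane, and so by conjugation none in the lower one.
\end{proof}

\section{Combinatorics: multipartite graphs and the delta-matroid of a
tree}\label{Sgraphs}

\subsection{Stability of the homogenization}

\begin{proof}[Proof of Theorem~\ref{Tmulti}]
Write $\D = \D_G$. By~\eqref{Edef} and~\eqref{Eexpand},
\begin{equation}\label{Ehomog}
\widetilde p_G(z_0, \bz)
= \sum_I (\det \D_I)\, \bz^I (2 z_0)^{k - |I|}
= \det (\D \Delta_\bz + 2 z_0 \Id).
\end{equation}

$(2) \Leftrightarrow (4)$. A real symmetric matrix is positive
semidefinite exactly when all its principal minors are non-negative.

$(2) \Leftrightarrow (3)$. The polynomial $f(\bz) := (-1)^k p_G(-\bz) =
\widetilde p_G(1, \bz)$ has the same coefficients as $\widetilde p_G$,
and its constant term is $2^k$. It is real-stable by Theorem~\ref{Tmain},
because $\overline{p_G(-\bz)} = p_G(-\overline{\bz})$ and $z \mapsto
-\overline z$ preserves the upper half-plane. Thus (3) says only that
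$f(\mathbf 1) > 0$ and $f / f(\mathbf 1)$ has non-negative coefficients,
which is equivalent to~(2).

$(1) \Rightarrow (4)$. If $\D$ has an eigenvalue $\lambda < 0$,
then~\eqref{Ehomog} vanishes at $(-i\lambda/2, i, \dots, i)$, and all
these coordinates lie in the upper half-plane.

$(4) \Rightarrow (1)$. Suppose~\eqref{Ehomog} vanishes with all variables
in the upper half-plane. As before, take a null vector $v \neq 0$ and put
$w := \Delta_\bz v$. Then
\[
\frac{w^* \D w}{z_0} + 2 \sum_x |v_x|^2\, \overline{z_x} = 0.
\]
This is impossible: the imaginary part of the first term is non-positive,
as $w^* \D w \geq 0$, and that of the second is negative.

$(4) \Rightarrow (5)$. The principal minors $4 - d(x,y)^2$ are
non-negative, so distinct non-adjacent vertices are at distance $2$. An
edge, together with a vertex adjacent to neither of its ends, would now
give the principal minor
\[
\det \begin{pmatrix} 2 & 1 & 2 \\ 1 & 2 & 2 \\ 2 & 2 & 2 \end{pmatrix}
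= -2.
\]
So ``equal or non-adjacent'' is an equivalence relation, which is~(5).

$(5) \Rightarrow (4)$. The entries of $\D$ are $2$ within a part and $1$
between parts. Hence $v^T \D v = (\sum_x v_x)^2 + \sum_P (\sum_{x \in P}
v_x)^2$ for real $v$, where $P$ runs over the parts.
\end{proof}

\subsection{A symmetric representation for trees}

\begin{proof}[Proof of Theorem~\ref{Ttree}]
We show that $I$ is feasible if and only if $\det K_I \neq 0$. If $I$ is
empty, a vertex, or a pair of adjacent vertices, then $I$ is feasible and
$\det K_I$ equals $1$, $q^2$, or $q^4 - q^2$. Otherwise replace $T$ by
the smallest subtree containing $I$, which does not change $K_I$. Now all
leaves lie in $I$, and no two are adjacent. If two leaves share a
neighbor, their rows in $K_I$ coincide. Assume therefore that the $\ell$
leaves have distinct neighbors.

Let $V$ be the vertex set and $A$ the adjacency matrix of $T$, and put
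\[
Q := (q^{d(x,y)})_{x,y \in V} = K + (1 - q^2) \Id, \qquad
L := \Id - qA + q^2 \diag(\deg x - 1).
\]
Then $LQ = (1 - q^2) \Id$. This identity of Bapat, Lal, and
Pati~\cite{BLP} is immediate on the diagonal. Off the diagonal it holds
because, for $x \neq y$, one neighbor of $x$ is a step closer to $y$ and
the others are a step farther. In particular, $Q$ is invertible.

Let $P$ be the coordinate projection onto $I$. The matrix $(L-P) Q = (1 -
q^2) \Id - PQ$ is block triangular, with diagonal blocks $-K_I$ and $(1 -
q^2) \Id_{V \setminus I}$. So it suffices to prove $\det (L - P) \neq 0$.

In $L - P$, the row and the column of a leaf each have a single nonzero
entry, namely $-q$ at its neighbor. Every nonzero term of the determinant
thus transposes each leaf with its neighbor, and
\[
\det (L - P) = (-q^2)^\ell \det (L - P)_U,
\]
where $U$ is obtained from $V$ by deleting the leaves and their
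neighbors. The last determinant is an integer polynomial in $q$, in which
$q^{2|U|}$ has coefficient $\prod_{x \in U} (\deg x - 1) \neq 0$. It does
not vanish, since $q$ is transcendental.
\end{proof}

\begin{remark}
As noted in~\cite{CK}, the matrix $\D_T$ itself does not represent
$\mathcal M'(T)$ when $T$ is a path on at least nine vertices. Indeed,
nine consecutive vertices form a feasible set $I$, yet $(\D_T)_I$
annihilates $(1,0,-1,-1,0,1,1,0,-1)^T$.
\end{remark}

\section{Metric geometry: midpoints and reflections}\label{Seuclid}

\begin{proof}[Proof of Theorem~\ref{Teuclid}]
For necessity we use the midpoint observation from
\cite[Section~5]{CK}. Suppose $X[\bn]$ lies in a Euclidean space, and let
$x', x''$ be distinct copies of $x$. Choose $v \in X \setminus \{x\}$
nearest to $x$. Any copy $v'$ of $v$ is at distance $\frac12 \| x' - x''
\|$ from both $x'$ and $x''$, so it is their midpoint. Hence $n_v = 1$.
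Also $x'' = 2v' - x'$ is determined by $x'$, so $n_x = 2$. If $y \neq x$,
a copy of $y$ is equidistant from $x'$ and $x''$, and Pythagoras' theorem
gives
\[
d(x,y)^2 = d(x,v)^2 + d(v,y)^2.
\]
In $\R^r$ this says $\langle x - v, y - v \rangle = 0$, so we may take
$v_x = v$.

Conversely, assume the conditions, and put $x^* := 2 v_x - x$ whenever
$n_x = 2$. By orthogonality, $v_x$ is a point of $X \setminus \{x\}$
nearest to $x$, so $\| x - x^* \| = -a_x$. The perpendicular bisector of
$x$ and $x^*$ contains $X \setminus \{x\}$. It also contains $y^* = 2 v_y
- y$ for every other doubled point $y$, because $n_{v_y} = 1$ forces $v_y
\neq x$. Thus replacing $x^*$ by $x$ changes no distance to a copy of
another point. It follows that copies of distinct points $x,y$ are always
at distance $d(x,y)$, as required.
\end{proof}

\end{document}
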